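\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Weighted polynomial averages by convexity]{Convergence of weighted polynomial multiple ergodic averages by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chu proved that the values of a bounded function along almost every orbit of an ergodic system are universally good weights for the mean convergence of polynomial multiple ergodic averages. We give a short proof that uses no nilsystems, uniformity seminorms or characteristic factors. It rests on the fact that the correlation sequences of a given polynomial family form a compact convex set. Birkhoff's theorem is the only ergodic theorem assumed; the unweighted case is proved along the way.
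\end{abstract}

\maketitle

\section{Introduction}

Multiple ergodic averages go back to Furstenberg's work \cite{Fu} on Szemer\'edi's Theorem. Their mean convergence along polynomials is due to Host and Kra \cite{hk1}, \cite{hk2} and Leibman \cite{Lei} for one transformation, and to Walsh \cite{W}, following Tao \cite{T}, for several. Host and Kra \cite{hk} showed that the linear averages still converge when they are weighted by a typical orbit of another system, and Chu extended this to polynomials. We give an elementary proof of her result.

\begin{theorem}[Chu {\cite[Theorem 1.1]{Chu}}]\label{main}
For each ergodic system $(Y,\nu,S)$ and each $\phi\in L^\infty(\nu)$ there is a set $Y_0\subset Y$ of full measure with the following property. If $y\in Y_0$, then the limit
$$
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\phi(S^ny)\,T^{p_1(n)}f_1\cdots T^{p_r(n)}f_r
$$
exists in $L^2(\mu)$ for all systems $(X,\mu,T)$, all $r\geq1$, all $p_1,\dots,p_r\in\Z[n]$ and all $f_1,\dots,f_r\in L^\infty(\mu)$.
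\end{theorem}

Here a \emph{system} is a probability space with an invertible measure preserving transformation, and $Tf=f\circ T$.

\begin{remark}
The invertibility of $S$ is no restriction. The process $(\phi\circ S^n)_{n\geq0}$ has the law of the right half of a two-sided stationary ergodic process, to which the theorem applies. The resulting set of two-sided paths can be taken $\sigma$-compact, and then its projection to one-sided paths is a Borel set of full measure.
\end{remark}

The proof in \cite{Chu} combines the Structure Theorem of \cite{hk1}, Leibman's theorems on characteristic factors \cite{Lei} and on polynomial orbits in nilmanifolds \cite{Lei2}, and the Wiener--Wintner Theorem for nilsequences \cite{hk}. Eisner and Zorin-Kranich \cite[Corollary 7.1]{EZ} shortened it by using polynomial nilsequences, and allowed $\phi\in L^1(\nu)$. Frantzikinakis and Host \cite[Section 2.3]{FH} treated commuting transformations, with Walsh's theorem as a further input. All these proofs depend on the Structure Theorem.

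We use none of these results. Our tools are Birkhoff's theorem, weak compactness, the Hahn--Banach theorem and the disintegration of a measure on a compact metric space. The argument also covers integrable $\phi$ and commuting transformations. It does not describe the limit, and it bypasses, rather than reproves, the nilsequence criterion \cite[Theorem 1.3]{Chu}.

We need a few definitions. Let $G=\Z[t_1,t_2,\dots]$ be the countable ring of integer polynomials in infinitely many indeterminates. A \emph{$G$-system} is a probability space $(X,\mu)$ with a measure preserving action $(T^g)_{g\in G}$ of the additive group of $G$. Any system becomes a $G$-system if we let $g$ act as $T^{g(0)}$, where $g(0)$ is the constant term. The indeterminates will serve to stand for shifts of $n$.

A \emph{family} is a finite list $P=(p_1,\dots,p_r)$ of polynomials in $n=(n_1,\dots,n_k)$ with coefficients in $G$. Repetitions and constant members are allowed, and the words ``degree'' and ``constant'' refer to $n$ alone. Only $k=1$ and $k=2$ will be needed. A \emph{$P$-product}, or simply a \emph{product sequence}, is a sequence of functions
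$$
u_n=T^{p_1(n)}f_1\cdots T^{p_r(n)}f_r,\qquad n\in\Z^k,
$$
where $(X,\mu,T)$ is a $G$-system and $f_1,\dots,f_r\colon X\to[-1,1]$ are measurable. The numerical sequence $n\mapsto\int u_n\,d\mu$ is then a \emph{correlation sequence}. We write $\cC(P)$ for the set of correlation sequences of all $P$-products on all $G$-systems.

A real sequence $(c_n)$ is \emph{good} if the averages
\begin{equation}\label{avg}
A_N=\frac1N\sum_{n=0}^{N-1}c_nu_n
\end{equation}
converge in $L^2(\mu)$ for every product sequence $(u_n)_{n\in\Z}$. Finally, a measurable function $\psi\colon Y\to[-1,1]$ on a system $(Y,\nu,S)$ is a \emph{correlation function} if $(\psi(S^ny))_{n\in\Z}$ is a correlation sequence for almost every $y$.

\medskip

Theorem \ref{main} comes from two statements. The first supplies good weights.

\begin{theorem}[Correlation Weights]\label{good}
Every correlation sequence in one variable is good.
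\end{theorem}

The second takes the place of the Wiener--Wintner Theorem for nilsequences.

\begin{theorem}[Orthogonal Weights]\label{orth}
Let $(Y,\nu,S)$ be an ergodic system, and let $\phi\colon Y\to[-1,1]$ be measurable and orthogonal to all correlation functions. Then almost every $y$ has the following property: for $c_n=\phi(S^ny)$ and every product sequence $(u_n)_{n\in\Z}$, the averages \eqref{avg} tend to $0$ in $L^2(\mu)$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem \ref{main} from Theorems \ref{good} and \ref{orth}}]
By multilinearity we may take all functions real and $|f_i|\leq1$; all function spaces are real from now on. Let $V$ be the linear space of those $\phi\in L^1(\nu)$ for which $(\phi(S^ny))$ is good for almost every $y$. It suffices to show that $V=L^1(\nu)$.

The space $V$ is closed. Indeed, let $\phi_j\in V$ tend to $\phi$ in $L^1(\nu)$. For almost every $y$ and all $j$, the sequence $(\phi_j(S^ny))$ is good, and by Birkhoff's theorem
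$$
\frac1N\sum_{n=0}^{N-1}|\phi-\phi_j|(S^ny)\longrightarrow\|\phi-\phi_j\|_1 .
$$
For such $y$ and any product sequence, the averages \eqref{avg} with $c_n=\phi(S^ny)$ satisfy $\limsup_{N,M\to\infty}\|A_N-A_M\|_2\leq2\|\phi-\phi_j\|_1$ for all $j$. Hence $\phi\in V$.

If $V\neq L^1(\nu)$, the Hahn--Banach theorem gives $\phi\in L^\infty(\nu)$ of norm $1$ such that $\int\phi\psi\,d\nu=0$ for all $\psi\in V$. By Theorem \ref{good}, $V$ contains all correlation functions. So $\phi\in V$ by Theorem \ref{orth}, and $\int\phi^2\,d\nu=0$, a contradiction.
\end{proof}

\subsection*{Acknowledgement of earlier ideas}
The closest method is Austin's proof \cite{A} of Walsh's theorem. From it we take the encoding of all shifts of a polynomial by one polynomial in a larger group, and the construction of a correlating function as a conditional expectation in a limit of couplings. Shifting a long average in order to lower complexity is Walsh's idea \cite{W}; see \cite[Lemma 3.1]{Liu} for a recent operator form. The ordering of families in Section \ref{pet} is that of Bergelson's PET induction \cite{B}, \cite{BL}. Proposition \ref{convex} is a form of Furstenberg's correspondence principle \cite{Fu}. The convexity of sets of correlation sequences, and their use as weights by way of product systems, appear in \cite{Fr}. Passing to two variables to handle norms is done in \cite{Chu} and \cite{FH}, and the approach to Wiener--Wintner theorems by joinings is found in \cite{Les}.

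What we have not found elsewhere is the use of compact convexity to identify weak limits (Section \ref{pet}) and orbits of conditional expectations (Section \ref{join}) as correlation sequences. The first step removes the need for the metastability estimates of \cite{W} and the extension theorem used in \cite{A}. The second removes the need for nilsequences.

\section{Proof of Theorem \ref{good}}

\subsection{}
We give $[-1,1]^{\Z^k}$ the topology of pointwise convergence. Since the system in the definition of $\cC(P)$ is free to vary, neither averaging nor passing to a limit leads out of this set.

\begin{proposition}\label{convex}
For every family $P$, the set $\cC(P)$ is compact and convex.
\end{proposition}

\begin{proof}
Let $Z$ be the compact metrizable space of all $r$-tuples $z=(z_1,\dots,z_r)$ of maps $G\to[-1,1]$. The group $G$ acts on it by $(R^gz)_i(h)=z_i(h+g)$. The invariant Borel probability measures $\theta$ on $Z$ form a weak$^*$ compact convex set, and the map
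$$
\theta\longmapsto\Big(\int z_1(p_1(n))\cdots z_r(p_r(n))\,d\theta(z)\Big)_{n\in\Z^k}
$$
is affine and continuous. Its image lies in $\cC(P)$: use the $G$-system $(Z,\theta,R)$ and the functions $z\mapsto z_i(0)$. Conversely, the element of $\cC(P)$ defined by $(X,\mu,T)$ and $f_1,\dots,f_r$ is obtained by taking for $\theta$ the image of $\mu$ under the equivariant map $x\mapsto z$, where $z_i(h)=f_i(T^hx)$.
\end{proof}

\subsection{}
Next we show that a single family accounts for all shifts. Let $Q$ and $P$ be families in $k$ variables. Choose a $k$-tuple $t$ of distinct indeterminates that occur in no coefficient of $Q$ or $P$, and put
$$
P^+=\big(p_1(n+t),\dots,p_r(n+t)\big).
$$
We write $(Q,P^+)$ for the concatenated list, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$.

\begin{proposition}\label{shift}
Let $(v_n)$ be a $Q$-product and $(u_n)$ a $P$-product on the same $G$-system. For every $m\in\Z^k$, the sequence $n\mapsto\langle v_n,u_{n+m}\rangle$ belongs to $\cC(Q,P^+)$.
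\end{proposition}

\begin{proof}
Let $\pi\colon G\to G$ be the ring homomorphism that substitutes $m$ for $t$ and fixes the other indeterminates. Then $\widetilde T^g=T^{\pi(g)}$ is again a measure preserving action of $G$. We have $\widetilde T^{q(n)}=T^{q(n)}$ for $q$ in $Q$, and $\widetilde T^{p(n+t)}=T^{p(n+m)}$ for $p$ in $P$. So $n\mapsto v_nu_{n+m}$ is a $(Q,P^+)$-product on $(X,\mu,\widetilde T)$.
\end{proof}

\subsection{}
For $N=(N_1,\dots,N_k)\in\N^k$, let $\E_{n\in[N]}$ denote the average over the box $[N]=\prod_i\{0,\dots,N_i-1\}$. By $N\to\infty$ we mean $\min_iN_i\to\infty$. The following statement is contained in Walsh's theorem; we prove it directly in Section \ref{pet}.

\begin{theorem}\label{mean}
Every correlation sequence $(a_n)_{n\in\Z^k}$ has a mean, that is, $\E_{n\in[N]}\,a_n$ converges as $N\to\infty$.
\end{theorem}

\subsection{}
The case $k=2$ gives convergence in norm.

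\begin{proof}[\textbf{Proof of Theorem \ref{good} from Theorem \ref{mean}}]
Let $c_n=\int v_n\,d\mu'$, where $(v_n)_{n\in\Z}$ is a product sequence on $(X',\mu')$, and let $(u_n)_{n\in\Z}$ be a product sequence on $(X,\mu)$. Then
$$
c_nc_m\langle u_n,u_m\rangle=\int v_n\otimes v_m\otimes(u_nu_m)\,d(\mu'\times\mu'\times\mu).
$$
The integrand is a product sequence in the two variables $(n,m)$ for the diagonal action of $G$ on $X'\times X'\times X$. By Theorem \ref{mean}, the inner products $\langle A_N,A_M\rangle$ of the averages \eqref{avg} tend to a limit $L$ as $N,M\to\infty$ independently. Hence $\|A_N-A_M\|_2^2\to L-2L+L=0$.
\end{proof}

\section{Proof of Theorem \ref{mean}}\label{pet}

As in van der Corput's method, we pass from $u_n$ to the simpler sequences $\langle u_n,u_{n+m}\rangle$. We use them to show that the averages of $u_n$ have only one weak limit point.

\begin{proof}[\textbf{Proof of Theorem \ref{mean}}]
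(i) \emph{The induction.} The \emph{leading form} of a polynomial is its homogeneous part of top degree. For $d\geq1$, let $w_d(P)$ be the number of distinct leading forms among the members of $P$ of degree $d$. The \emph{type} of $P$ is the finitely supported sequence $(w_d(P))_{d\geq1}$. Two types are compared at the largest index where they differ. This is a well-ordering, and we prove by induction on the type of $P$ that every $a\in\cC(P)$ has a mean.

If all members of $P$ are constant, so is $a$. Otherwise, collect the factors with constant exponents into one bounded function $f$, and delete these exponents from $P$, which does not change the type. Then $a_n=\langle u_n,f\rangle$, where $(u_n)$ is a $P$-product and $P$ has no constant member. It suffices to show that
$$
U_N=\E_{n\in[N]}\,u_n
$$
converges weakly in $L^2(\mu)$.

(ii) \emph{Every element of $\cC(P,P^+)$ has a mean.} Let $p_1$ be a member of $P$ of least degree $d\geq1$, with leading form $F_1$. Let $P'$ be obtained by subtracting $p_1$ from every member of $(P,P^+)$. Since $T^{-p_1(n)}$ preserves the measure in any $G$-system, $\cC(P,P^+)=\cC(P')$.

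The polynomials $p(n+t)$ and $p(n)$ have the same leading form, so $(P,P^+)$ has the same leading forms as $P$. Subtracting $p_1$ leaves those of degree greater than $d$ unchanged. It turns a leading form $F\neq F_1$ of degree $d$ into $F-F_1$, and members with leading form $F_1$ drop to degree less than $d$. Thus
$$
w_e(P')=w_e(P)\quad\text{for } e>d,\qquad w_d(P')=w_d(P)-1,
$$
and the induction hypothesis applies to $P'$.

(iii) \emph{Testing against a limit point.} Let $v$ be a weak limit point of $(U_N)$, that is, the weak limit of $U_{N(j)}$ along some sequence $N(j)\to\infty$. For fixed $n$, translating the box $[N]$ by $n$ changes a proportion of its points that tends to $0$. Therefore
$$
\langle u_n,v\rangle=\lim_{j\to\infty}\E_{m\in[N(j)]}\,\langle u_n,u_{n+m}\rangle\qquad\text{for every }n\in\Z^k .
$$
By Proposition \ref{shift}, each sequence $n\mapsto\langle u_n,u_{n+m}\rangle$ lies in $\cC(P,P^+)$. By Proposition \ref{convex}, so does $n\mapsto\langle u_n,v\rangle$. By (ii), $\langle U_N,v\rangle$ converges as $N\to\infty$.

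(iv) \emph{Uniqueness of the limit point.} Let $v$ and $v'$ be weak limit points. Computing $\lim_N\langle U_N,v\rangle$ along the two corresponding sequences gives $\langle v,v\rangle=\langle v',v\rangle$. By symmetry $\langle v',v'\rangle=\langle v,v'\rangle$, and so $\|v-v'\|_2^2=0$. As $(U_N)$ is bounded in $L^2(\mu)$, every sequence $N(j)\to\infty$ has a subsequence along which $U_{N(j)}$ converges weakly. The limit is always the same, so $U_N$ converges weakly.
\end{proof}

\section{Proof of Theorem \ref{orth}}\label{join}

The number $\|A_N\|_2^2$ is the average of $c_n$ against a correlation sequence that depends on $N$. We turn these sequences into one correlation function on $Y$.

\begin{proof}[\textbf{Proof of Theorem \ref{orth}}]
(i) \emph{The set of full measure.} Let $\Omega=[-1,1]^{\Z}$, with the shift $(\sigma\omega)_n=\omega_{n+1}$. Define $\Phi\colon Y\to\Omega$ by $\Phi(y)=(\phi(S^ny))_{n\in\Z}$, and let $\rho$ be the image of $\nu$ under $\Phi$. Birkhoff's theorem, applied to a countable dense subset of $C(\Omega)$, shows that for almost every $y$ the point $c=\Phi(y)$ satisfies
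\begin{equation}\label{generic}
\frac1N\sum_{m=0}^{N-1}\delta_{\sigma^mc}\longrightarrow\rho\qquad\text{in the weak$^*$ topology.}
\end{equation}
This is the only condition we place on $y$. Fix such a $y$, a family $P$ in one variable, and a $P$-product $(u_n)$ on any $G$-system. Let $L=\limsup_N\|A_N\|_2^2$. We must show that $L=0$.

(ii) \emph{A joining.} Define $a^N\in\Omega$ by $a^N_n=\langle A_N,u_n\rangle$. Since $|A_N|\leq1$, the constant sequence $n\mapsto A_N$ is a $Q$-product for $Q=(0)$. By Proposition \ref{shift}, all the points $\sigma^ma^N$ lie in the set $K=\cC(Q,P^+)$, which is compact and convex by Proposition \ref{convex}. The probability measures
$$
\lambda^N=\frac1N\sum_{m=0}^{N-1}\delta_{(\sigma^mc,\,\sigma^ma^N)}
$$
on $\Omega\times\Omega$ are therefore carried by $\Omega\times K$, and
$$
\int\omega_0a_0\,d\lambda^N(\omega,a)=\frac1N\sum_{m=0}^{N-1}c_m\langle A_N,u_m\rangle=\|A_N\|_2^2 .
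$$
Take a subsequence along which $\|A_N\|_2^2\to L$ and $\lambda^N$ has a weak$^*$ limit $\lambda$. Then $\lambda$ is carried by $\Omega\times K$, its first marginal is $\rho$ by \eqref{generic}, and $\int\omega_0a_0\,d\lambda=L$. It is invariant under $\sigma\times\sigma$, because this map moves $\lambda^N$ by at most $2/N$ in total variation.

(iii) \emph{A correlation function.} Disintegrate $\lambda=\int\delta_\omega\times\lambda_\omega\,d\rho(\omega)$, and let $\beta(\omega)\in\Omega$ be the barycenter of $\lambda_\omega$:
$$
\beta_n(\omega)=\int a_n\,d\lambda_\omega(a),\qquad n\in\Z .
$$
For almost every $\omega$, the measure $\lambda_\omega$ is carried by the compact convex set $K$, and hence $\beta(\omega)\in K$. Since $\sigma$ is invertible and $\lambda$ is invariant, the uniqueness of disintegration gives $\lambda_{\sigma\omega}=\sigma_*\lambda_\omega$ almost everywhere. Thus $\beta_0(\sigma^n\omega)=\beta_n(\omega)$ for almost every $\omega$ and all $n\in\Z$. Put $\psi=\beta_0\circ\Phi$. For almost every $y'\in Y$,
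$$
(\psi(S^ny'))_{n\in\Z}=\beta(\Phi(y'))\in K,
$$
so $\psi$ is a correlation function.

(iv) \emph{Conclusion.} By the hypothesis on $\phi$,
\[
L=\int\omega_0a_0\,d\lambda=\int\omega_0\,\beta_0(\omega)\,d\rho(\omega)=\int\phi\,\psi\,d\nu=0 .\qedhere
\]
\end{proof}

\end{document}
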